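\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\enc}{\mathsf{Enc}}
\newcommand{\dec}{\mathsf{Dec}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\src}{\operatorname{src}}
\newcommand{\Robl}{R_{\mathrm{obl}}}
\newcommand{\Radv}{R_{\mathrm{adv}}}

\title{Oblivious Deletion Codes with Redundancy $t\log n+O(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
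We determine, up to an additive constant, the redundancy needed to correct $t$ \emph{oblivious} deletions, whose positions may depend on the message but not on the encoder's randomness. For constant $t$ and constant error probability $\varepsilon$, Con and Li located the optimum within $O(\log\log n)$ of $t\log n$. The best explicit codes had redundancy $(t+\eta)\log n$, for any fixed $\eta>0$, and took time $n^{O(t^2/\eta)}$.
\begin{itemize}
\item (Explicit codes) We construct codes with redundancy $t\log n+O(t\log(t/\varepsilon))$. For constant $t$ and $\varepsilon$ this is $t\log n+O(1)$, which improves even on the existential bound. In that case encoding and decoding take time $\tilde O(n)$, and the encoder uses $O(1)$ random bits.
\item (Matching lower bound) Every code with error at most $1/4$ has redundancy at least $t\log n-O_t(1)$.
\item (The cost of small error) Moreover, up to an additive $O_t(1)$, the redundancy is at least the smaller of $t\log n+\log(1/\varepsilon)$ and the optimal redundancy for $t$ adversarial deletions.
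\end{itemize}
The construction scrambles the message, locates the deletions from $t$ values of a single polynomial, and repairs them from a sketch whose size does not depend on $n$.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A deletion removes a symbol from a word and leaves no trace of its position. Levenshtein \cite{Lev66} showed that a binary code of length $n$ correcting $t$ adversarial deletions needs $t\log n-O_t(1)$ redundant bits, and that the Varshamov--Tenengolts codes \cite{VT65} meet this bound for $t=1$. For every $t\ge2$, it is unknown whether the bound can be met.

This paper is about the \emph{oblivious} model, in which the encoder is randomized and the adversary must fix the deleted positions without seeing the codeword.

\begin{definition}[Oblivious deletion code \cite{GL20,CL25}]
A randomized encoder $\enc:\mathcal M\to\zo^N$ and a (possibly randomized) decoder $\dec$ form a \emph{$t$ oblivious deletion code with error $\varepsilon$} if
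\[
\Pr[\dec(\tau(\enc(m)))\ne m]\le\varepsilon
\]
for every message $m\in\mathcal M$ and every pattern $\tau$ of at most $t$ deletions. The encoder and decoder share no randomness. The \emph{block length} is $N$ and the \emph{redundancy} is $N-\log|\mathcal M|$.
\end{definition}

Con and Li \cite{CL25} studied this model for constant $t$, and gave explicit codes with redundancy $\sim2t\log n$. Con, Gabrys, Singhvi and Yaakobi \cite[Corollary 1.7]{CGSY26} recently lowered the coefficient from $2t$ to $t+\eta$, for any fixed $\eta>0$. These works, summarized in Table~\ref{tab}, leave three questions.
\begin{enumerate}
\item What is the optimal redundancy? The existential bound and the lower bound of \cite{CL25} each differ from $t\log n$ by a term of order $\log\log n$. In the existential bound this term comes with the method, since the random code gives each message $\Theta(\log n)$ codewords to survive a union bound over the deletion patterns.
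\item Can the optimum be attained explicitly, with fast algorithms? In \cite{CGSY26}, the exponent of the running time tends to infinity as $\eta\to0$.
\item What does it cost to make the error small? Error zero is the adversarial model, so this asks how one model turns into the other.
\end{enumerate}

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l|l}
Source & Redundancy & Construction & Decoding time\\\hline
\cite{CL25} & $2t\log n+O((\log\log n)^2)$ & explicit & $\tilde O(n^{t+1})$\\
\cite{GH21,CL25}, $t=2$ & $3\log n+O(\log\log n)$ & explicit & $\tilde O(n)$\\
\cite{CL25} & $(t+1)\log n+O(\log\log n)$ & randomized & $\tilde O(n^{t+1})$\\
\cite{CGSY26} & $(t+\eta)\log n+O(\log\log n)$ & explicit & $O(n^{3t(\lceil t/\eta\rceil+1)+2})$\\
\cite{CL25} & $t\log n+O(\log\log n)$ & existential & \\
Theorem~\ref{thm:main} & $t\log n+O(1)$ & explicit & $\tilde O(n)$\\\hline\hline
\cite{CL25} & $\ge t\log n-O(\log\log n)$ & & \\
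Theorem~\ref{thm:lower} & $\ge t\log n-O(1)$ & &
\end{tabular}
\caption{Codes and lower bounds for $t$ oblivious deletions. The parameters $t$ and $\eta$ and the (sufficiently small) error probability are constants.}
\label{tab}
\end{table}

\subsection{Our results}

We settle the first two questions up to an additive constant. For the third, we determine the cost up to a constant factor, in terms of the adversarial optimum. Let $\Robl(n,t,\varepsilon)$ be the least redundancy of a $t$ oblivious deletion code with error $\varepsilon$ and block length $n$. Let $\Radv(n,t)$ be the least redundancy of a code of block length $n$ correcting $t$ adversarial deletions.

\paragraph*{Explicit codes.} Our main result is the following.

\begin{theorem}\label{thm:main}
For all integers $1\le t\le n$ and all $\varepsilon\in(0,1/2]$, there are explicit $t$ oblivious deletion codes with $n$ message bits and error $\varepsilon$ that have, respectively,
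\begin{enumerate}
\item[(i)] redundancy $t\log n+O(t\log(t/\varepsilon))$, with encoding and decoding time $\tilde O(n)+(t/\varepsilon)^{O(t)}$;
\item[(ii)] redundancy $t\log n+O(t\log^2(t/\varepsilon))$, with encoding and decoding time $\tilde O(n)+\poly(t/\varepsilon)$.
\end{enumerate}
In both cases the encoder uses $O(t\log(t/\varepsilon))$ random bits and the decoder is deterministic. The implied constants are absolute, and the times include constructing the code.
\end{theorem}

\paragraph*{Lower bound.} We remove the $\log\log n$ loss from the lower bound, and show that the redundancy must grow as the error shrinks.

\begin{theorem}\label{thm:lower}
Fix $t\ge1$. For all $n\ge n_0(t)$ and all $\varepsilon\in(0,1/4]$,
\[
\Robl(n,t,\varepsilon)\ge\min\Bigl\{\Radv(n,t),\ t\log n+\log\frac1\varepsilon\Bigr\}-O_t(1).
\]
\end{theorem}

\paragraph*{The optimal redundancy.} The two theorems combine as follows.

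\begin{corollary}\label{cor:tight}
Fix $t\ge1$ and put $\Gamma(n)=\Radv(n,t)-t\log n$. For all $n\ge n_0(t)$ and all $\varepsilon\in(0,1/4]$,
\[
\min\Bigl\{\Gamma(n),\log\frac1\varepsilon\Bigr\}-O_t(1)\ \le\ \Robl(n,t,\varepsilon)-t\log n\ \le\ \min\Bigl\{\Gamma(n),O_t\Bigl(\log\frac1\varepsilon\Bigr)\Bigr\}.
\]
In particular, $\Robl(n,t,\varepsilon)=t\log n\pm O_{t,\varepsilon}(1)$. Furthermore, redundancy $t\log n+O(1)$ is achievable with error $o(1)$ if and only if it is achievable against adversarial deletions.
\end{corollary}

\begin{remark}
Unlike the $2t\log n$ codes of \cite{CL25}, our codes are not systematic, and a failure of the decoder may go undetected. We do not know whether systematic codes can achieve $t\log n+O(1)$ for $t\ge2$. We also do not determine the additive constant, or the coefficient of $\log(1/\varepsilon)$, which is $1$ in our lower bound and $O(t)$ in our construction.
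\end{remark}

\subsection{Related work}

\paragraph*{Oblivious and random deletions.}
Guruswami and Li \cite{GL20} considered a constant fraction of oblivious deletions. The Guess \& Check codes of Kas Hanna and El Rouayheb \cite{HR19} correct a constant number of deletions with high probability over a random message. The lower bound of \cite{CL25} is deduced from one of Kalai, Mitzenmacher and Sudan \cite{KMS10} for random deletions. Ours is a direct packing argument, closer to Levenshtein's.

\paragraph*{Adversarial deletions.}
Explicit codes with redundancy $\sim2t\log n$ were found for $t=2$ by Guruswami and H{\aa}stad \cite{GH21}, and recently for all constant $t$ \cite{BWHV26,GSY26,XC26}. En Gad lowered the coefficient to $2t-1$, first existentially \cite{EG26a} and then explicitly \cite{EG26b}.

\paragraph*{Ideas that we use.}
Cutting a word at the occurrences of a short pattern is a standard tool for deletion codes \cite{BGZ18}. Bhattacharya and Kouck\'y \cite{BK23} cut words randomly so that a fixed set of edits is unlikely to disturb any cut; their parameters depend on $n$. Our polynomial checks are the characteristic polynomials of Minsky, Trachtenberg and Zippel \cite{MTZ03}, which are related to the sets of Bose and Chowla \cite{BC62}. Algebraic checks on run lengths serve a similar purpose in codes for repetition errors \cite{DA10}. Reconstruction from substring counts goes back at least to Ukkonen \cite{Ukk92}, and En Gad \cite{EG26a} builds deletion codes by hashing these counts linearly. Pseudorandom masks whose seed is sent as protected control information are used by Guruswami and Smith \cite{GS16}. Our scrambler is a two-round Feistel-type map built from hash functions, in the spirit of \cite{NR99}.

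\subsection{Organization}
Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:prelim} collects notation and standard tools. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:explicit}, which can be read independently of it, proves Theorem~\ref{thm:main} and then deduces Corollary~\ref{cor:tight}.

\section{Technical Overview}\label{sec:overview}

In this informal section, $t$ and $\varepsilon$ are constants. The encoder applies to the message a permutation of $\zo^n$ chosen with $O(1)$ random bits, obtaining a word $x$. The decoder sees a word $y$ obtained from $x$ by $d\le t$ deletions.

\paragraph*{Locating the deletions.}
Cut $x$ into blocks after every occurrence of $0^w$, for a large constant $w$. If $x$ looks random near the deletions, then they probably neither create nor destroy a cut, and they fall in blocks of constant length. Let $P_x(X)=\prod_j(X-j)^{n_j}$, where $n_j$ is the length of block $j$. Then $P_x/P_y$ is a monic polynomial of degree $d$ whose roots name the damaged blocks. It is determined by any $d$ of its values, so we send $t$ values of $P_x$, each of $\log n+O(1)$ bits.

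\paragraph*{Repairing the blocks.}
Only $O(1)$ bits remain. The deletions change the vector of counts of length-$\ell$ substrings in one of constantly many ways, so $O(1)$ bits identify the change. From it the decoder learns which substrings meet the damaged blocks of $x$, and it tries to chain them together.

The difficulty is that the counts do not say which substring belongs to which block. If two damaged blocks were $u0v$ and $u1v$, and both became $uv$, then exchanging them could be invisible. Adding a random mask does not prevent this. With constantly many masks, there are two distant places at which every mask looks the same, and the adversary can plant nearly equal strings there.

We therefore split the message into chunks of constant length, and let the mask of each chunk depend on \emph{the content of that chunk}. Different chunks then get independent masks, and are unlikely to share a long substring near the deletions. Equal chunks remain equal, so they cause no ambiguity either.

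\paragraph*{Sending the checks.}
Protecting the $t$ values by another deletion code would cost $\Theta(\log\log n)$ bits. We only make damage to them detectable. A deletion that destroys one value is not spent on $x$, so at least $d$ values survive.

\paragraph*{The lower bound.}
A codeword that is used with probability above $2\varepsilon$ must be decodable under every pattern. So the messages having such a codeword give an adversarial code. Any other message has $\Omega(1/\varepsilon)$ codewords, and an expansion lemma shows that it typically occupies $\Omega(n^t/\varepsilon)$ received words, as long as $\varepsilon\ge n^{-t}$.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, $[n]=\{1,\dots,n\}$, and $\circ$ is concatenation. The notation $\tilde O(n)$ hides a fixed power of $\log n$, and $\sim$ hides a factor $1+o(1)$. Subscripts in $O_t(\cdot)$ and $\Omega_t(\cdot)$ show what the constant may depend on. A \emph{run} is a maximal substring of equal symbols. A \emph{deletion pattern} deletes a fixed set of positions. A \emph{$k$-window} of a word is an interval of $k$ of its positions, together with the bits there. If $y$ is obtained from $x$ by a given deletion pattern, a window of $y$ is \emph{broken} if its bits do not come from consecutive positions of $x$.

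We use Levenshtein's bounds \cite{Lev66}
\begin{equation}\label{eq:lev}
t\log n-O_t(1)\le\Radv(n,t)\le2t\log n+O_t(1).
\end{equation}
The field $\F_{2^b}$ can be constructed deterministically in time $\poly(b)$ \cite{Sho90}. Multiplying $n$ linear polynomials, and evaluating a polynomial of degree at most $n$ at $n$ points, each take $\tilde O(n)$ field operations \cite{GG13}.

\subsection{Concentration}

\begin{lemma}[McDiarmid \cite{McD89}]\label{lem:mcd}
Suppose that flipping one input bit changes $f:\zo^B\to\mathbb R$ by at most $c$. For uniform $u$ and $\eta>0$, we have $\Pr[|f(u)-\E f|\ge\eta B]\le2e^{-2\eta^2B/c^2}$.
\end{lemma}

\subsection{Small-bias strings}

A random string $M\in\zo^L$ is \emph{$\delta$-biased} if $|\E(-1)^{\sum_{i\in S}M_i}|\le\delta$ for every nonempty $S\subseteq[L]$.

\begin{theorem}[\cite{AGHP92}]\label{thm:aghp}
For all $k$ and $L$ there is a map $G:\zo^{2k}\to\zo^L$, computable in time $L\poly(k)$, whose output on a uniform input is $L2^{-k}$-biased.
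\end{theorem}

\begin{lemma}\label{lem:affine}
A $\delta$-biased string satisfies a fixed system of $k$ affine equations over $\F_2$, with linearly independent linear parts, with probability within $\delta$ of $2^{-k}$.
\end{lemma}
\begin{proof}
The indicator of the system is the average of $2^k$ signed characters. One is the constant $1$, and each of the others has expectation at most $\delta$ in absolute value.
\end{proof}

\subsection{The code of \cite{SZ99}}

Schulman and Zuckerman gave efficient binary codes of constant rate that correct a constant fraction of deletions. Padding the message gives the following form.

\begin{theorem}[\cite{SZ99}]\label{thm:sz}
For all $h$ and $t$ there is a code $\enc_0:\zo^h\to\zo^H$, with $H=O(h+t)$, that corrects $t$ adversarial deletions. It can be constructed, encoded and decoded in deterministic time $\poly(h+t)$.
\end{theorem}

\section{Lower Bound}\label{sec:lower}

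\subsection{Small sets of words expand}

A \emph{$k$-shortening} of a tuple of words is obtained by deleting one symbol from a run of length at least $2$ in its $k$-th word.

\begin{lemma}\label{lem:expand}
Let $j\ge1$ be an integer and let $g\ge8j$. Let $U$ and $V$ be finite sets of tuples such that every member of $U$ has at least $g$ distinct $k$-shortenings in $V$. If $|U|<(g/4)^j/j!$, then $|V|\ge g|U|/(2j)$.
\end{lemma}

\begin{proof}
Form the bipartite graph that joins each $u\in U$ to its $k$-shortenings in $V$. Repeatedly remove a vertex of $U$ of degree less than $g/2$, or a vertex of $V$ of degree at most $j$. If this removes everything, then counting edges gives $g|U|\le g|U|/2+j|V|$, as required.

Otherwise a nonempty subgraph remains, with degrees at least $g/2$ in $U$ and at least $j+1$ in $V$. An edge changes only the $k$-th word, and preserves its first symbol and its number of runs. Within a connected component we may therefore identify a tuple with the vector of run lengths of its $k$-th word. Each edge then joins $u\in U$ to $u-e_a\in V$, for some unit vector $e_a$.

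Fix $u_0\in U$ in the subgraph, and consider walks in the subgraph of the form
\[
v_i=u_{i-1}-e_{a_i},\qquad u_i=v_i+e_{b_i}\qquad(i=1,\dots,j).
\]
At step $i$, choose any $a_i$ different from all the earlier $a$'s and $b$'s. There are at least $g/2-2j\ge g/4$ choices. Then fix some $b_i\notin\{a_1,\dots,a_i\}$, which exists because $v_i$ has degree at least $j+1$. The $a$'s are distinct and none equals any $b$, so $\{a_1,\dots,a_j\}$ is the set of negative coordinates of $u_j-u_0$. The walks therefore have at least $(g/4)^j/j!$ different endpoints in $U$, a contradiction.
\end{proof}

\subsection{Lower bound on the redundancy}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a code with message set $\mathcal M$, block length $n$ and error $\varepsilon\le1/4$. For each message let
\[
Y_m=\{y\in\zo^{n-t}:\Pr[\dec(y)=m]>1/2\}.
\]
These sets are disjoint, and every pattern $\tau$ of exactly $t$ deletions satisfies
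\begin{equation}\label{eq:region}
\Pr[\tau(\enc(m))\notin Y_m]\le2\varepsilon.
\end{equation}

\paragraph*{Heavy messages.}
Call $m$ \emph{heavy} if $\Pr[\enc(m)=c]>2\varepsilon$ for some $c$. By \eqref{eq:region}, all subsequences of $c$ of length $n-t$ then lie in $Y_m$. Choosing one such $c$ for each heavy message gives a code that corrects $t$ adversarial deletions. So at most $A=2^{n-\Radv(n,t)}$ messages are heavy.

\paragraph*{Exceptional messages.}
Let $B=\lfloor n/t\rfloor$. View a word of length $n$ as a tuple of $t$ \emph{pieces} of length $B$, followed by a remainder. Runs are counted within pieces. Choose an integer $\rho=\rho(t)\ge1$ with $(\rho+1)2^{-\rho}\le1/(8t)$. A word is \emph{typical} if each piece has
\begin{itemize}
\item at least $B/5$ runs of length at least $2$, and
\item at most $B/(4t)$ positions in runs longer than $\rho$.
\end{itemize}
For a uniform piece, the first count has mean $B/4$ and the second has mean at most $B/(8t)$. Flipping a bit changes each by $O(\rho)$. By Lemma~\ref{lem:mcd}, only an $e^{-\Omega_t(n)}$ fraction of words are atypical.

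Call $m$ \emph{exceptional} if $Y_m$ contains a subsequence of an atypical word. There are at most $n^t2^ne^{-\Omega_t(n)}=O_t(2^n/n^{2t})$ exceptional messages. We show below that every message that is neither heavy nor exceptional satisfies
\begin{equation}\label{eq:large}
|Y_m|=\Omega_t\bigl(n^t\min\{1/\varepsilon,n^t\}\bigr).
\end{equation}
Since $A=\Omega_t(2^n/n^{2t})$ by \eqref{eq:lev}, this gives $|\mathcal M|=O_t(A+\varepsilon2^n/n^t)$, which is the theorem.

Fix such a message $m$. Let $c=\enc(m)$, and let $\tau$ delete one uniformly random position from each piece, independently. As $m$ is not exceptional, $\tau(c)\in Y_m$ implies that $c$ is typical.

\paragraph*{The case $\varepsilon>5^{-t}/8$.}
For typical $c$, the probability that $\tau$ hits a run longer than $\rho$ is at most $1/4$. So with probability at least $1-2\varepsilon-1/4\ge1/4$, we have $\tau(c)\in Y_m$ and $\tau$ hits only runs of length at most $\rho$. Two single deletions from a piece give the same word only if they lie in the same run. Hence, for fixed $c$ and $y$, at most $\rho^t$ of the patterns that hit only such runs have $\tau(c)=y$. It follows that $|Y_m|(\rho/B)^t\ge1/4$. This gives \eqref{eq:large}, because $1/\varepsilon=O_t(1)$.

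\paragraph*{The case $\varepsilon\le5^{-t}/8$.}
Call $c$ \emph{reliable} if $\Pr_\tau[\tau(c)\notin Y_m]\le5^{-t}/2$. By \eqref{eq:region} and Markov's inequality, $\enc(m)$ is reliable with probability at least $1-4\cdot5^t\varepsilon\ge1/2$. Since $m$ is not heavy, there are at least $1/(4\varepsilon)$ reliable words. All of them are typical.

Let $N_t=Y_m$, viewing its words as tuples with $t$ pieces of length $B-1$ and a remainder. Put $\eta=5^{-t}/(4t)$. For $k=t,\dots,1$, let $N_{k-1}$ be the set of tuples with at least $\eta B$ distinct $k$-shortenings in $N_k$.

From a tuple outside $N_k$, there are at most $(t-k)\eta B^{t-k}$ ways to reach $Y_m$ by shortening pieces $k+1,\dots,t$ in turn. This is clear for $k=t$, and it passes from $k$ to $k-1$ because
\[
\eta B\cdot B^{t-k}+B\cdot(t-k)\eta B^{t-k}=(t-k+1)\eta B^{t-k+1}.
\]
A reliable word has at least $(B/5)^t$ sequences of shortenings of pieces $1,\dots,t$. They correspond to distinct patterns $\tau$, by deleting the first symbol of each chosen run. So at least $5^{-t}B^t/2>t\eta B^t$ of them reach $Y_m$. Every reliable word therefore lies in $N_0$, and $|N_0|\ge1/(4\varepsilon)$.

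Apply Lemma~\ref{lem:expand} with $g=\eta B$, $j=2t+1$, $V=N_k$, and $U\subseteq N_{k-1}$ of size $\min\{|N_{k-1}|,n^{2t}\}$. Its hypotheses hold for $n\ge n_0(t)$, and it gives
\[
|N_k|=\Omega_t\bigl(n\min\{|N_{k-1}|,n^{2t}\}\bigr).
\]
By induction, $|N_k|=\Omega_t(n^k\min\{1/\varepsilon,n^t\})$ for all $k\le t$. The case $k=t$ is \eqref{eq:large}.
\end{proof}

\section{Explicit oblivious deletion codes with redundancy $t\log n+O(1)$}\label{sec:explicit}

Throughout this section,
\[
\lambda=\lceil\log(t/\varepsilon)\rceil+6,\qquad w=2\lambda,\qquad\ell=11\lambda+1,\qquad b=\lceil\log(n+t)\rceil.
\]
Thus $\lambda\ge7$, $t2^{-\lambda}\le\varepsilon/64$, and $b\le\log n+2$. We identify $0,1,\dots,n+t-1$ with distinct elements of $\F_{2^b}$, and put $\alpha_k=n+k-1$ for $k\in[t]$.

\subsection{Sketching the substring counts}

Identify $\zo^\ell$ with $[2^\ell]$. The \emph{spectrum} $\spec(x)\in\mathbb Z^{2^\ell}$ counts how many $\ell$-windows of $x$ spell each word of length $\ell$.

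\begin{lemma}\label{lem:sketch}
There is a deterministic sketch $\sk$ such that, whenever $y$ is obtained from $x\in\zo^n$ by at most $t$ deletions, the vector $\Delta=\spec(x)-\spec(y)$ can be computed from $y$ and $\sk(x)$. The length of the sketch, and the time to compute it and to recover $\Delta$, can be taken to be either
\begin{enumerate}
\item[(i)] $O(t\lambda)$ and $\tilde O(n)+2^{O(t\lambda)}$, or
\item[(ii)] $O(t\lambda^2)$ and $\tilde O(n)+2^{O(\lambda)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting a bit $a$ decreases the spectrum by $\spec(u\circ a\circ v)-\spec(u\circ v)$, where $u$ and $v$ are the $\ell-1$ bits on its two sides (or fewer, near an end). Together with zero, there are at most $2^{2\ell+1}$ such vectors, each of $1$-norm at most $2\ell$. Let $\mathcal V$ be the set of sums of $t$ of them. Then $\Delta\in\mathcal V$, we have $|\mathcal V|\le2^{(2\ell+1)t}$, and all members of $\mathcal V$ have $1$-norm at most $2t\ell$. Both sketches are linear functions of the spectrum, so $\sk(x)-\sk(y)$ is the same function of $\Delta$.

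For (i), take the least prime $Q>\max\{2^\ell|\mathcal V|^2,4t\ell\}$. The polynomials $f_v(X)=\sum_jv_jX^j$, for $v\in\mathcal V$, are distinct modulo $Q$, and any two agree on at most $2^\ell$ points. So some $\theta\in\F_Q$ makes $v\mapsto f_v(\theta)$ injective on $\mathcal V$. Find the first such $\theta$ by exhaustive search, and let $\sk(x)=f_{\spec(x)}(\theta)$. A search through $\mathcal V$ recovers $\Delta$.

For (ii), take the least prime $Q>\max\{2^\ell,4t\ell\}$, and let $\sk(x)$ consist of the sums $\sum_j\spec(x)_j\,j^k\bmod Q$ for $0\le k<4t\ell$. As $\Delta$ has at most $2t\ell$ nonzero entries, Reed--Solomon syndrome decoding recovers it modulo $Q$. Its entries have absolute value less than $Q/2$, so this determines $\Delta$.
\end{proof}

\subsection{Correcting a good set of deletions}

A \emph{marker} is a $w$-window that spells $0^w$; markers may overlap. The \emph{label} $\beta_x(p)$ of position $p$ in a word $x$ is the number of markers that end strictly before $p$. The positions with a given label form an interval, called a \emph{block}. For a word of length at most $n$, define
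\[
P_x(X)=\prod_{p=1}^{|x|}(X-\beta_x(p))\in\F_{2^b}[X].
\]
Labels are less than $n$, so $P_x(\alpha_k)\ne0$ for all $k$.

\begin{definition}\label{def:good}
Let $y$ be obtained from $x\in\zo^n$ by deleting the positions in $D\subseteq[n]$. A label is \emph{active} if it equals $\beta_x(i)$ for some $i\in D$. A window of $x$ or of $y$ is \emph{active} if one of its positions has an active label in that word. The pair $(x,D)$ is \emph{good} if
\begin{enumerate}
\item[(G1)] no marker of $x$ meets $D$, and no marker of $y$ is broken; and
\item[(G2)] any two active $\ell$-windows of $x$ that agree on their first $\ell-1$ bits also agree on their last bit.
\end{enumerate}
\end{definition}

Condition (G2) allows two active windows to spell the same word. We need this freedom, since they may lie in equal chunks.

\begin{lemma}\label{lem:recover}
Suppose that $(x,D)$ is good and $d=|D|\le t$. Then $x$ can be computed in time $\tilde O(n)+2^{O(\lambda)}$ from $y$, the first $\min\{n,\ell-1\}$ bits of $x$, the vector $\Delta=\spec(x)-\spec(y)$, and any $d$ of the pairs $(k,P_x(\alpha_k))$.
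\end{lemma}

\begin{proof}
Let $i_1<\dots<i_{n-d}$ be the positions outside $D$. By (G1), the map $p\mapsto i_p$ carries the markers of $y$ bijectively onto those of $x$. Hence
\begin{equation}\label{eq:labels}
\beta_y(p)=\beta_x(i_p)\qquad\text{for all }p\in[n-d].
\end{equation}

\paragraph*{Finding the active labels.}
By \eqref{eq:labels}, $P_x=P_y\cdot E$, where $E(X)=\prod_{i\in D}(X-\beta_x(i))$. This polynomial is monic of degree $d$, and we know $d$ of the values $E(\alpha_k)=P_x(\alpha_k)/P_y(\alpha_k)$. We interpolate $E$, find its roots by evaluating it at $0,\dots,n-1$, and find their multiplicities by division. This gives the active labels and the length of every block of $x$. Each block with an inactive label is the same in $x$ and $y$.

\paragraph*{Finding the active windows.}
An inactive window of $x$ avoids $D$, so by \eqref{eq:labels} it is an inactive window of $y$. Conversely, a broken window of $y$ contains a position $p$ with $i_p-1\in D$. No marker of $x$ ends at $i_p-1$, by (G1), so the label $\beta_y(p)=\beta_x(i_p)=\beta_x(i_p-1)$ is active. Thus every inactive window of $y$ is unbroken, and is an inactive window of $x$.

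The inactive $\ell$-windows therefore cancel in $\Delta$. Adding the counts of the active $\ell$-windows of $y$ to $\Delta$ gives the counts of the active $\ell$-windows of $x$. Let $W$ be the set of words whose count is positive.

\paragraph*{Rebuilding $x$.}
Proceed from left to right, copying the inactive blocks from $y$. Let $p$ lie in an active block. If $p<\ell$, then $x_p$ is given. Otherwise the $\ell$-window ending at $p$ is active, so it spells a word of $W$. We already know its first $\ell-1$ bits, and by (G2) only one word of $W$ begins with them. This determines $x_p$.

The time bound follows from the polynomial arithmetic of Section~\ref{sec:prelim}.
\end{proof}

\subsection{Scrambling the message}

The next lemma is the heart of the construction. Its seed length does not depend on $n$.

\begin{lemma}\label{lem:scramble}
There is a family of permutations $\pi_r$ of $\zo^n$, indexed by seeds $r$ of $O(\lambda)$ bits, such that for every $m\in\zo^n$ and every $D\subseteq[n]$ with $|D|\le t$,
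\[
\Pr_r[(\pi_r(m),D)\text{ is not good}]\le9t2^{-\lambda}.
\]
Both $\pi_r$ and its inverse are computable in time $\tilde O(n)+2^{O(\lambda)}$.
\end{lemma}

\begin{proof}
Put
\[
K=w2^{3\lambda},\qquad L=2^{5\lambda},\qquad s=32\lambda,\qquad\delta=2^{-11\lambda}.
\]
Since $\lambda\ge7$, we have $4K+s\le2^{4\lambda}$ and $K\ge\max\{\ell,w+t\}$. Identify $\zo^s$ with $\F_{2^s}$, and let $G:\F_{2^s}\to\zo^L$ be the $\delta$-biased generator of Theorem~\ref{thm:aghp}.

\paragraph*{Construction.}
The seed consists of an offset $o\in\{0,\dots,L-1\}$ and elements $\gamma,a_0,a_1,\sigma_1,\sigma_2\in\F_{2^s}$, all uniform and independent. Cut $m$ into \emph{chunks} after every position congruent to $o$ modulo $L$. A chunk is \emph{full} if it has length $L$. At most two chunks are not full. Add a prefix of $G(\sigma_1)$ to the first of these and a prefix of $G(\sigma_2)$ to the second, bitwise modulo $2$.

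Read a full chunk $c$ as field elements $c_0,c_1,\dots$, padding the last with zeros, and define its \emph{key}
\[
\kappa(c)=\sum_{i\ge0}c_i\gamma^i.
\]
Replace the first $s$ bits of the chunk by $\kappa(c)$. For $s<e\le L$, add bit $e$ of $G(a_1\kappa(c)+a_0)$ to bit $e$ of the chunk. The resulting word is $x=\pi_r(m)$.

To invert this on a full chunk, read the key, remove the mask to obtain $c_1,c_2,\dots$, and solve for $c_0$. So $\pi_r$ is a permutation, and both directions meet the time bound.

\paragraph*{Isolating the deletions.}
Fix $m$ and $D$, and let $y$ be $x$ with the positions in $D$ deleted. The \emph{zone} of $i\in D$ is $[i-2K,i+2K]\cap[n]$. Call a position $p$ \emph{reserved} if $(p-o)\bmod L\in\{1,\dots,s\}$. Some zone contains a reserved position with probability at most $t(4K+s)/L\le t2^{-\lambda}$. Fix an offset for which this does not happen. Each zone then lies in a single chunk, and avoids the positions that hold a key.

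Define the \emph{type} of a full chunk to be its content in $m$, and give each chunk that is not full a type of its own. Two full chunks of different types have the same key for at most $L$ values of $\gamma$. So, except with probability $t^2L2^{-s}\le t2^{-\lambda}$, no two full chunks that contain zones have different types and equal keys. Fix such a $\gamma$.

Chunks of the same type $\chi$ use the same mask, which we call $M^\chi$. Over the remaining randomness $a_0,a_1,\sigma_1,\sigma_2$, the masks of the types that contain zones are $\delta$-biased and pairwise independent. If a position $p$ of a zone is the $e$-th position of a chunk of type $\chi$, then
\begin{equation}\label{eq:mask}
x_p=m_p\oplus M^\chi_e,\qquad\text{and $m_p$ is determined by $(\chi,e)$.}
\end{equation}
In particular, Lemma~\ref{lem:affine} applies to the bits of $x$ in any one zone.

\paragraph*{Condition (G1).}
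At most $tw$ of the $w$-windows of $x$ meet $D$, and at most $tw$ of the $w$-windows of $y$ are broken. Each of them reads $w$ distinct positions of a single zone, so it is a marker with probability at most $2^{-w}+\delta$. Thus (G1) fails with probability at most
\[
2tw(2^{-w}+\delta)\le8\lambda t2^{-2\lambda}\le t2^{-\lambda}.
\]

\paragraph*{Active blocks are short.}
Consider an interval $[i-K,i-1]$ or $[i+1,i+K]$, with $i\in D$, that is contained in $[n]$. Split it into $J=2^{3\lambda}$ disjoint $w$-windows, and let $Z$ be the number of these that are markers. Put $q=2^{-w}$. By Lemma~\ref{lem:affine}, one window is a marker with probability within $\delta$ of $q$, and two are both markers with probability within $\delta$ of $q^2$. Hence $\E(Z-Jq)^2\le Jq+2J^2\delta$, and
\[
\Pr[Z=0]\le\frac1{Jq}+\frac{2\delta}{q^2}\le2\cdot2^{-\lambda}.
\]
So all these intervals contain markers, except with probability $4t2^{-\lambda}$. In that case the block containing each $i\in D$ lies in $[i-K,i+K]$, because on each side it is stopped by a marker or by an end of $x$. Every active $\ell$-window of $x$ then lies inside a zone.

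\paragraph*{Condition (G2).}
At most $t(4K+1)\le2^{5\lambda}$ of the $\ell$-windows of $x$ lie inside a zone. Take two of them, starting at positions $e$ and $e'$ of chunks of types $\chi$ and $\chi'$. If $(\chi,e)=(\chi',e')$, they spell the same word by \eqref{eq:mask}, and cannot violate (G2). Otherwise, agreement on the first $\ell-1$ bits is a system of equations
\[
M^\chi_{e+j}\oplus M^{\chi'}_{e'+j}=\text{a fixed bit}\qquad(0\le j\le\ell-2).
\]
If $\chi\ne\chi'$, condition on $M^{\chi'}$. We get $\ell-1$ independent equations in $M^\chi$, which is still $\delta$-biased. If $\chi=\chi'$, then $e\ne e'$, and the equations are independent because their highest-indexed variables are distinct. In both cases the probability is at most $2^{-(\ell-1)}+\delta=2\cdot2^{-11\lambda}$. A union bound over at most $2^{10\lambda}$ pairs shows that, except with probability $2\cdot2^{-\lambda}$, no two windows inside zones violate (G2).

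The five failure probabilities sum to at most $(t+t+t+4t+2)2^{-\lambda}\le9t2^{-\lambda}$.
\end{proof}

\subsection{The code}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (i) and (ii) differ only in which sketch of Lemma~\ref{lem:sketch} they use.

\paragraph*{Encoding.}
Given $m\in\zo^n$, choose a seed $r$ and \emph{tags} $u_1,v_1,\dots,u_t,v_t\in\zo^w$, all uniform and independent. Let $x=\pi_r(m)$, and form the \emph{packets}
\[
F_k=u_k\circ P_x(\alpha_k)\circ v_k\qquad(k\in[t]).
\]
The \emph{control string} $\xi$ consists of $r$, the tags, the first $\min\{n,\ell-1\}$ bits of $x$, and $\sk(x)$. Let $\enc_0(\xi)\in\zo^H$ be its encoding under Theorem~\ref{thm:sz}. The codeword is
\[
c=x\circ0^{t+1}\circ1^{t+1}\circ F_1\circ\dots\circ F_t\circ0^t\circ\enc_0(\xi).
\]
The redundancy is $tb+2tw+3t+2+H$. Here $tb\le t\log n+2t$, and $H$ is $O(t\lambda)$ in part (i) and $O(t\lambda^2)$ in part (ii). The encoder uses $O(t\lambda)$ random bits.

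\paragraph*{Decoding.}
Given the received word $z$, do the following, and output $\perp$ if any step fails.
\begin{enumerate}
\item Decode $\xi$ from the last $H-t$ bits of $z$.
\item Find the least $p>n$ with $z_p=1$. Put $d=n+t+2-p$, and let $y$ be the first $n-d$ bits of $z$.
\item For each $k\in[t]$ and each shift $e\in\{0,\dots,t\}$, read the bits $z_{j-e}$, where $j$ runs over the positions of $F_k$ in a codeword. Say that $(k,e)$ \emph{passes} if this string begins with $u_k$ and ends with $v_k$. For each $k$ with a passing shift, take the middle $b$ bits at the first such shift as $P_x(\alpha_k)$.
\item Compute $\Delta$ by Lemma~\ref{lem:sketch}, and then $x$ by Lemma~\ref{lem:recover}. Output $\pi_r^{-1}(x)$.
\end{enumerate}

\paragraph*{Correctness.}
Fix $m$ and a pattern $\tau$ of at most $t$ deletions, and let $z=\tau(c)$. Let $\src(p)$ be the position of $c$ from which $z_p$ comes. The function $\src$ depends only on $\tau$, and $\src(p)-p$ is nondecreasing with values in $\{0,\dots,t\}$.

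The last $H-t$ bits of $z$ form a subsequence of $\enc_0(\xi)$, so Step 1 always succeeds.

In Step 2, the position $\src(n+1)$ lies in the string $0^{t+1}$ that follows $x$, and at least one bit of $1^{t+1}$ survives. Hence $d$ is exactly the number of deletions in $x\circ0^{t+1}$. At least $n-d$ bits of $x$ survive, so $y$ is obtained from $x$ by deleting a set $D$ of exactly $d$ positions. This set depends only on $\tau$.

At most $t-d$ deletions fall in the packets. So at least $d$ packets are intact, and each of them has a passing shift. We claim that, except with probability $t2^{-\lambda}$, every passing pair $(k,e)$ yields the correct value.

Fix $(k,e)$, and put $\varphi(j)=\src(j-e)$ for the positions $j$ of $F_k$. Suppose first that $\varphi$ fixes some position of $u_k$ and some position of $v_k$. Since $\varphi(j)-j$ is nondecreasing, $\varphi$ fixes every position between these two, and the middle $b$ bits are correct.

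Otherwise $\varphi$ fixes no position of one of the two tags, say $u_k$; the argument for $v_k$ is the same. Passing requires
\begin{equation}\label{eq:tag}
c_j=c_{\varphi(j)}\qquad\text{for all positions $j$ of $u_k$.}
\end{equation}
Condition on $r$ and on all the other tags. This fixes every bit before $\enc_0(\xi)$ except those of $u_k$. Since $\varphi(j)\le j+t$, the padding $0^t$ ensures that \eqref{eq:tag} involves no bit of $\enc_0(\xi)$. On the positions of $u_k$, the map $\varphi$ is strictly increasing and has no fixed point, so it has no cycle. Iterating it from any position of $u_k$ therefore leads out of $u_k$, to a bit that has been fixed. Thus at most one value of $u_k$ satisfies \eqref{eq:tag}, and $(k,e)$ passes with probability at most $2^{-w}$. The union bound over all $(k,e)$ gives $t(t+1)2^{-2\lambda}\le t2^{-\lambda}$, which proves the claim.

By Lemma~\ref{lem:scramble}, the pair $(x,D)$ is good except with probability $9t2^{-\lambda}$. If it is good and Step 3 yields only correct values, then Step 4 outputs $m$. The error is at most $10t2^{-\lambda}<\varepsilon$.

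\paragraph*{Runtime.}
Computing the values $P_x(\alpha_k)$ takes time $\tilde O(n)$. The code $\enc_0$ and Step 3 take time $\poly(t,\lambda,\log n)$. The remaining work is bounded in Lemmas~\ref{lem:sketch}, \ref{lem:recover} and~\ref{lem:scramble}. Since $2^\lambda=O(t/\varepsilon)$, the total is as stated.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The left inequality is Theorem~\ref{thm:lower}. For the right one, an adversarial code is an oblivious code with error $0$, so $\Robl\le\Radv$. Next let $R=\lceil t\log n+Ct\log(t/\varepsilon)\rceil$, where $C$ is the constant in Theorem~\ref{thm:main}(i). If $n-R\ge t$, use that theorem with $n-R$ message bits, and lengthen the padding $0^t$ until the block length is exactly $n$. This gives $\Robl\le R$. If $n-R<t$, then $\Robl\le n<R+t$ trivially.

For constant $\varepsilon$, the two inequalities and \eqref{eq:lev} give $\Robl=t\log n\pm O_{t,\varepsilon}(1)$. Finally, if $\varepsilon\to0$ and $\Robl\le t\log n+O(1)$, the left inequality forces $\Gamma(n)\le O(1)$. The converse holds because $\Robl\le\Radv$.
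\end{proof}

\end{document}
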